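\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathrm I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Fisher information dissipation for Boltzmann equations with arbitrary angular kernels via Gamma $z$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fisher information along the spatially homogeneous Boltzmann equation. In dimension three, we prove that it is nonincreasing for every collision kernel $B(r,\cos\theta)$ with finite momentum transfer and $r|\partial_rB|\le 3B$. This covers all kernels $r^\gamma b(\cos\theta)$ with $|\gamma|\le3$, including the Coulomb exponent, whatever the angular part. For a general angular part, monotonicity was known for $|\gamma|\le2$. In dimension $d\ge4$, we enlarge the general range from $|\gamma|\le2\sqrt{d-2}$ to $|\gamma|\le2\sqrt d$. The proof rests on a curvature inequality for collisions with one fixed deflection angle. We obtain it by keeping the dissipation in an auxiliary bracket direction and estimating it in weak form. Examples are given for power laws, the truncated Rutherford kernel, and the screened Coulomb interaction.
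\end{abstract}

\tableofcontents

\section{Introduction}
Consider the spatially homogeneous Boltzmann equation
\begin{equation}\label{boltz}
\partial_tf=Q(f,f)=\int_{\R^d}\int_{\Sp^{d-1}}B(|v-v_*|,\cos\theta)\big(f(v')f(v'_*)-f(v)f(v_*)\big)\,d\sigma'dv_*,
\end{equation}
where $f=f_t(v)\ge0$ is a velocity density, $B\ge0$ is the collision kernel, and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma',\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma',\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma'.
\]
The standard kernels are $B=|v-v_*|^\gamma b(\cos\theta)$. In dimension three, the physical exponents run from $\gamma=1$ for hard spheres to $\gamma=-3$ for the Coulomb force. The entropy $\int f\log f$ decreases for every $b$. This leads to a basic question: does the Fisher information also decrease for every $b$, over the whole range of exponents?

The subject goes back to McKean \cite{McKean}. Toscani \cite{Toscani} and Villani \cite{Villani98} treated Maxwell molecules, $\gamma=0$. Guillen and Silvestre \cite{GS} proved monotonicity for the Landau equation and used it to exclude blow-up. Imbert, Silvestre and Villani \cite{ISV} then treated \eqref{boltz}; see also \cite{Villani25}. Their criterion is $|\gamma|\le2\sqrt{\Lambda_b}$, where $\Lambda_b$ is the best constant in a nonlocal inequality on the sphere. They proved $\Lambda_b\ge d-2$ for every $b$, which gives $|\gamma|\le2$ in dimension three. They also proved $\Lambda_b\ge d$ when $b$ is a mixture of spherical heat kernels. Inverse power laws with $\gamma<-2$ are reached there by comparison with such mixtures, with constants evaluated numerically. This comparison is unavailable when, for instance, $b$ vanishes on an interval of angles around $\pi/2$. To our knowledge, the question was open for general $b$ and $2<|\gamma|\le3$.

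This paper answers it affirmatively. For every angular kernel, we show that
\[
\Lambda_b\ge\frac94\quad(d=3),\qquad\qquad \Lambda_b\ge d\quad(d\ge4).
\]
In dimensions three and four, monotonicity therefore holds for all $|\gamma|\le d$. The inequality is proved separately for each deflection angle, so $B$ need not be a product. No computer calculation is used.

The approach has a parallel in the generalized Gamma $z$ calculus of Feng and Li \cite{FL}, which builds on \cite{BE,BG}. For a degenerate diffusion, they retain the Fisher information in auxiliary directions $z$, typically brackets of the driving fields. They then estimate its dissipation in weak form, where integration by parts handles terms that have no pointwise sign. A collision with a fixed angle carries a similar sub-Riemannian structure. The horizontal fields are the rotations that fix one of the two collision directions and move the other out of the collision plane. Their bracket $z$ is the rotation inside that plane. The bound $d-2$ comes from the horizontal part alone, and the $z$ part has no positive pointwise lower bound. We show that, in weak form, the $z$ part controls the area enclosed by a planar curve. This area is a quadratic form in the square root of the density, and it supplies the missing part of the constant.

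Several other ingredients are borrowed. The passage to two particles is due to \cite{GS}. The dissipation formula in Proposition \ref{prop:bochner} and the horizontal estimate \eqref{horizontal} are those of \cite{ISV,Villani25}; we reprove them for completeness. The area bound uses Hurwitz's Fourier proof of the isoperimetric inequality \cite{Hurwitz}, and is closely related to an inequality of Exner, Harrell and Loss \cite{EHL}. For the Landau equation the spherical inequality is local, and larger constants are known \cite{GS,Ji}. Recent uses of the Fisher information in that setting include \cite{CGN,FW}.

The paper is arranged as follows. Section \ref{sec:main} states the results, and Section \ref{sec:ex} gives three examples. Section \ref{sec:lyap} derives monotonicity from the curvature inequality, which is proved in Section \ref{sec:gamma}. Section \ref{sec:further} discusses weak solutions and Kac's particle system. An elementary trigonometric estimate is left to the appendix.

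\section{Main results}\label{sec:main}
This section fixes the notation and states the two theorems.

\subsection{Setting}
Let $d\ge3$ and $\Sp=\Sp^{d-1}$. For $0\le f\in L^1$, the Fisher information is
\begin{equation}\label{dual}
\I(f)=4\int|\nabla\sqrt f|^2=\sup_{\xi}\int\big(-2\nabla\cdot\xi-|\xi|^2\big)f\ \in[0,\infty],
\end{equation}
where $\xi$ ranges over smooth compactly supported vector fields. By a cutoff argument, we may also allow smooth bounded fields with bounded divergence. Thus $\I$ is convex, homogeneous of degree one, and lower semicontinuous in $L^1$. We set
\[
\kappa_3=3,\qquad \kappa_d=2\sqrt d\quad\text{for }d\ge4.
\]

\begin{assum}\label{assum}
The kernel $B\ge0$ is measurable and of class $C^1$ in $r>0$. It satisfies
\[
r\,|\partial_rB(r,\cos\theta)|\le\kappa_d\,B(r,\cos\theta),\qquad \int_\Sp B(1,\cos\theta)\,\theta^2\,d\sigma'<\infty.
\]
\end{assum}
The second condition is the usual finiteness of momentum transfer. We say that $B$ has \emph{bounded rate} if $\sup_r\int_\Sp B(r,\cos\theta)\,d\sigma'<\infty$.

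For a pair of velocities, we use the coordinates
\[
y=v+v_*,\qquad r=|v-v_*|,\qquad \sigma=(v-v_*)/r.
\]
A collision changes $\sigma$ into $\sigma'$ and preserves $y$ and $r$. A function $F(v,v_*)$ is symmetric exactly when it is even in $\sigma$. Let $K_\theta F(\sigma)$ be the mean of $F(\sigma')$ over all $\sigma'$ at angle $\theta$ from $\sigma$. Define
\begin{equation}\label{lift}
\cQ F=\int_\Sp B(r,\cos\theta)\,(K_\theta F-F)\,d\sigma',\qquad
Q(f,g)=\frac12\int_{\R^d}\cQ(f\otimes g+g\otimes f)\,dv_*.
\end{equation}
For kernels of bounded rate, $Q(f,f)$ is the integral in \eqref{boltz}. For singular kernels, \eqref{lift} gives that integral its usual meaning; see Lemma \ref{lem:Q}.

\subsection{Main result}
For $u\in C^1(\Sp)$, let $\Omega u=\sigma\wedge\nabla u$. Its components are the rotation derivatives $\Omega_{ij}u=(\sigma_i\partial_j-\sigma_j\partial_i)u$, $i<j$, and $|\Omega u|=|\nabla u|$. A prime on a function denotes evaluation at $\sigma'$.

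\begin{defn}[Gamma $z$ forms at a fixed angle]\label{def:gamma}
Fix $\theta\in[0,\pi]$. Let $\E$ be the mean over uniformly distributed orthonormal pairs $(\sigma,e)$ in $\R^d$, and put
\[
\sigma'=\cos\theta\,\sigma+\sin\theta\,e,\qquad e'=-\sin\theta\,\sigma+\cos\theta\,e.
\]
For $u\in C^1(\Sp)$, write $\nabla u(\sigma)=p\,e+\beta$ and $\nabla u(\sigma')=p'e'+\beta'$, where $\beta,\beta'$ are orthogonal to both $\sigma$ and $e$. Define
\[
\Gamma_{2,\theta}(u)=|\beta|^2+|\beta'|^2-2\cos\theta\,\beta\cdot\beta',\qquad \Gamma^z_{2,\theta}(u)=(p'-p)^2.
\]
\end{defn}
Since $\sigma'\wedge e'=\sigma\wedge e$ is orthogonal to $\sigma\wedge\beta$ and $\sigma'\wedge\beta'$, we have
\begin{equation}\label{split}
|(\Omega u)'-\Omega u|^2=\Gamma_{2,\theta}(u)+\Gamma^z_{2,\theta}(u).
\end{equation}
For a positive function $F$, we write throughout
\begin{equation}\label{mphi}
u=\log F,\qquad h=u'-u,\qquad m=\frac{F+F'}2,\qquad \phi=\frac{F'-F}{F'+F}.
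\end{equation}

\begin{theorem}[Curvature inequality in weak form]\label{thm1}
Let $d\ge3$ and $\theta\in[0,\pi]$. Every positive even function $F\in C^1(\Sp)$ satisfies
\[
\E\Big[m\big(\Gamma_{2,\theta}(u)+\Gamma^z_{2,\theta}(u)\big)\Big]\ \ge\ \kappa_d^2\;\E\big[m\phi^2\big].
\]
\end{theorem}
The proof occupies Section \ref{sec:gamma}. We next state the consequence for \eqref{boltz}.

\begin{theorem}[Monotonicity of the Fisher information]\label{thm2}
Let $d\ge3$ and let Assumption \ref{assum} hold. Then $t\mapsto\I(f_t)$ is nonincreasing in each of the following cases.
\begin{itemize}
\item[(i)] The kernel has bounded rate, and $f$ is the unique solution in $C^1([0,\infty);L^1)$ with an arbitrary initial datum $0\le f_0\in L^1$.
\item[(ii)] The function $f\ge0$ is a solution of \eqref{boltz} in $C([0,T];\mathcal S(\R^d))$, where $\mathcal S$ is the Schwartz space.
\end{itemize}
\end{theorem}
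The two cases are proved in Propositions \ref{prop:bounded} and \ref{prop:smooth}.

\begin{rem}
The constant $\Lambda_b$ of the introduction is the largest number such that
\[
\frac12\iint b\,F\,|(\Omega u)'-\Omega u|^2\,d\sigma d\sigma'\ \ge\ \Lambda_b\iint b\,\frac{(F'-F)^2}{F'+F}\,d\sigma d\sigma'
\]
for all smooth positive even $F$. By symmetry, the weight $F$ on the left may be replaced by $m$. The fraction on the right is $2m\phi^2$. Integrating Theorem \ref{thm1} in $\theta$ gives $\Lambda_b\ge\kappa_d^2/4$.
\end{rem}

\begin{rem}
In \cite{ISV}, global smooth solutions for very soft potentials without cutoff are deduced from monotonicity. By the preceding remark, the hypothesis $|\gamma|\le2\sqrt{\Lambda_b}$ in that argument always holds when $d=3$ and $|\gamma|\le3$. We do not change its other hypotheses, and we do not use that existence result below.
\end{rem}

\begin{rem}
Let $\nu$ be a unit vector orthogonal to $\sigma$ and $e$. The infinitesimal rotation $e\wedge\nu$ fixes $\sigma$, and $e'\wedge\nu$ fixes $\sigma'$. For $0<\theta<\pi$, these rotations span the directions measured by $\Gamma_{2,\theta}$. Their bracket is $\pm\sin\theta\,\sigma\wedge e$, the direction measured by $\Gamma^z_{2,\theta}$. This explains the notation, taken from \cite{BG,FL}.
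\end{rem}

\section{Examples}\label{sec:ex}
We check Assumption \ref{assum} for three families of kernels.

\subsection{Power laws}
For $B=r^\gamma b(\cos\theta)$, we have $r\partial_rB=\gamma B$. Theorem \ref{thm2} gives the following statement.

\begin{prop}
Let $d\in\{3,4\}$ and $|\gamma|\le d$. Let $b\ge0$ be any measurable function with $\int b\,\theta^2d\sigma'<\infty$. Then the Fisher information is nonincreasing along every nonnegative solution of \eqref{boltz} in $C([0,T];\mathcal S)$.
\end{prop}
In dimension three, a repulsive force $|x|^{-q}$ with $q>2$ gives $\gamma=(q-5)/(q-1)$. The range $\gamma<-2$ corresponds to $2<q<7/3$. The proposition covers these kernels, and all their angular truncations, without using the shape of $b$.

\subsection{Truncated Rutherford kernel}
Let $d=3$ and $0<\varepsilon<1$. A classical approximation of the Landau--Coulomb equation uses
\[
B=\frac{1}{|\log\varepsilon|}\,\frac{\mathbf 1_{\{\theta\ge\varepsilon\}}}{r^{3}\sin^4(\theta/2)}.
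\]
This is the endpoint $r\partial_rB=-3B$, and Theorem \ref{thm2}(ii) applies. Proposition \ref{prop:weak} below gives a bound that is uniform in the grazing limit.

\begin{prop}
For every probability density $f_0$ with finite energy and Fisher information, and every $\varepsilon$, there is a global weak solution with $\I(f_t)\le\I(f_0)$ for all $t\ge0$.
\end{prop}

\subsection{Screened Coulomb interaction}
Let $d=3$ and $\mu>0$. In suitable units, the Born approximation for the Debye--Yukawa potential $e^{-\mu|x|}/|x|$ gives
\[
B=\frac{r}{\big(r^2\sin^2(\theta/2)+\mu^2\big)^2}.
\]
This kernel is not a product.

\begin{prop}
For every $0\le f_0\in L^1$, the Fisher information of the solution is nonincreasing. Moreover, $\|f_t\|_{L^3}\le C\,\I(f_0)$ with an absolute constant $C$.
\end{prop}
\begin{proof}
A direct computation gives
\[
\frac{r\partial_rB}{B}=1-\frac{4r^2\sin^2(\theta/2)}{r^2\sin^2(\theta/2)+\mu^2}\in(-3,1],\qquad \int_\Sp B\,d\sigma'=\frac{4\pi r}{\mu^2(r^2+\mu^2)}.
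\]
Apply Theorem \ref{thm2}(i), and then the Sobolev inequality to $\sqrt{f_t}$.
\end{proof}
The logarithmic derivative tends to $-3$ as $r\to\infty$, for each $\theta>0$. Thus Assumption \ref{assum} would fail for this kernel with any constant smaller than $3$.

\section{Lyapunov analysis for two-particle densities}\label{sec:lyap}
In this section we deduce Theorem \ref{thm2} from Theorem \ref{thm1}. We first study the linear equation $\partial_tF=\cQ F$, and then return to \eqref{boltz}.

\subsection{Dissipation formula}
Throughout this subsection, $B$ satisfies Assumption \ref{assum} and has bounded rate. Then $\cQ F=\int B(F'-F)\,d\sigma'$ is bounded on $L^1$. The semigroup $e^{t\cQ}$ preserves mass, positivity and evenness in $\sigma$. It is degenerate, since it acts only on $\sigma$. For fixed $(y,r)$, we introduce a spherical and an auxiliary Fisher information:
\[
\mathrm i_{\rm sph}=\frac1{r^2}\int_\Sp|\Omega u|^2F\,d\sigma,\qquad
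\mathrm i_{\rm aux}=\int_\Sp\big(|\nabla_yu|^2+|\partial_ru|^2\big)F\,d\sigma.
\]
Up to a constant factor, $\I(F)$ is the integral of their sum against $r^{d-1}dr\,dy$. Put $\gamma=\gamma(r,\theta)=r\partial_rB/B$, with $\gamma=0$ where $B=0$.

\begin{prop}[Bochner-type formula]\label{prop:bochner}
Let $F_0$ be smooth and positive, and $F=e^{t\cQ}F_0$. For every $y$ and $r>0$,
\begin{align*}
\frac d{dt}(\mathrm i_{\rm sph}+\mathrm i_{\rm aux})
={}&-\iint Bm\Big(|\nabla_yh|^2+\Big(\partial_rh+\frac{\gamma\phi}r\Big)^2\Big)d\sigma d\sigma'\\
&-\frac1{r^2}\iint Bm\Big(|(\Omega u)'-\Omega u|^2-\gamma^2\phi^2\Big)d\sigma d\sigma'.
\end{align*}
\end{prop}
\begin{proof}
By Assumption \ref{assum} and dominated convergence, $r\mapsto B(r,\cdot)$ is $C^1$ with values in $L^1(\Sp)$. Also, $\cQ$ commutes with rotations of $\sigma$. Hence $F$ is positive and $C^1$ for $r>0$, and $F$ and its first derivatives are $C^1$ in time.

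Let $Y$ be one of $\Omega_{ij}$, $\partial_{y_i}$, $\partial_r$, and put $a=Yu$. Then
\[
\partial_t(Fa^2)=2a\,\cQ(Fa)-a^2\cQ F+2a\,[Y,\cQ]F.
\]
Symmetrizing in $(\sigma,\sigma')$, we find
\[
\int\big(2a\,\cQ(Fa)-a^2\cQ F\big)d\sigma=\iint B\big(2aa'F'-a^2F-a^2F'\big)=-\iint Bm\,(a'-a)^2.
\]
The commutator vanishes unless $Y=\partial_r$. In that case $a'-a=\partial_rh$, and
\[
2\int a\,[\partial_r,\cQ]F\,d\sigma=-\iint\partial_rB\,(a'-a)(F'-F)=-2\iint Bm\,\frac{\gamma\phi}r\,\partial_rh.
\]
Sum over $Y$, with weight $r^{-2}$ for the rotations, and complete the square in $\partial_rh$.
\end{proof}

\begin{prop}\label{prop:two}
Every symmetric $0\le F_0\in L^1(\R^{2d})$ satisfies $\I(e^{t\cQ}F_0)\le\I(F_0)$ for $t\ge0$.
\end{prop}
\begin{proof}
Suppose first that $F_0$ is smooth and positive. For fixed $r$, both $B$ and $\gamma$ depend only on $\theta$, and $\gamma^2\le\kappa_d^2$. Conditionally on $\theta$, the pair $(\sigma,\sigma')$ has the law in Definition \ref{def:gamma}. By \eqref{split} and Theorem \ref{thm1}, the last integral in Proposition \ref{prop:bochner} is nonnegative. Thus $\mathrm i_{\rm sph}+\mathrm i_{\rm aux}$ is nonincreasing for each $(y,r)$. We integrate in $(y,r)$. The set $\{r=0\}$ has codimension $d\ge3$ and is removable for $H^1$, so the claim follows.

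For general $F_0$, convolve with a Gaussian. This preserves symmetry and, by convexity, does not increase $\I$. Let its variance tend to zero and use lower semicontinuity.
\end{proof}

\subsection{Monotonicity for the nonlinear equation}

\begin{prop}\label{prop:bounded}
Theorem \ref{thm2}(i) holds.
\end{prop}
\begin{proof}
After rescaling $f$ and time, we may assume $\int f_0=1$. For a probability density $f$, define another probability density by
\[
\Phi_\delta(f)=\int e^{\delta\cQ}(f\otimes f)\,dv_*.
\]
By \eqref{dual}, the Fisher information of a marginal is at most the part of the full Fisher information that involves $\nabla_v$. For a symmetric density, that part is one half of the total. Proposition \ref{prop:two} therefore gives
\[
\I(\Phi_\delta f)\le\tfrac12\I\big(e^{\delta\cQ}(f\otimes f)\big)\le\tfrac12\I(f\otimes f)=\I(f).
\]
The bilinear map $Q$ is bounded on $L^1$, so \eqref{boltz} is a locally Lipschitz differential equation in $L^1$. Moreover, $\Phi_\delta(f)=f+\delta Q(f,f)+O(\delta^2)$, uniformly over probability densities. By the discrete Gronwall inequality, the $k$-fold iterate of $\Phi_{t/k}$ applied to $f_0$ converges to $f_t$ in $L^1$. In particular, the solution remains a probability density and is global. Lower semicontinuity gives $\I(f_t)\le\I(f_0)$. We conclude by restarting at any time.
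\end{proof}

For general kernels we use the truncations
\[
B_\ell=\frac{B}{1+B/\ell},\qquad r|\partial_rB_\ell|=\frac{r|\partial_rB|}{(1+B/\ell)^2}\le\kappa_dB_\ell.
\]
They are bounded, satisfy Assumption \ref{assum}, and increase to $B$ as $\ell\to\infty$. We denote their operators by $\cQ_\ell$ and $Q_\ell$. Set
\[
G(v)=(1+|v|^2)^{-(3d+3)/2},\qquad \|f\|_G=\sup_v\frac{|f|+|\nabla f|+|\nabla^2f|}{G}.
\]

\begin{lem}\label{lem:Q}
We have $\|Q(f,g)\|_{L^1}\le C\|f\|_G\|g\|_G$. When the right side is finite, $Q_\ell(f,g)\to Q(f,g)$ in $L^1$.
\end{lem}
\begin{proof}
Let $F$ be symmetric and $C^2$, and let $D$ denote differentiation in $v-v_*$ at fixed $y$. Expand $F$ along the great circles issuing from $\sigma$. The linear term has mean zero, so
\begin{equation}\label{taylor}
|K_\theta F-F|\le\frac{\theta^2}2\sup_{\sigma\in\Sp}\big(r|DF|+r^2|D^2F|\big).
\end{equation}
By symmetry, $DF=0$ at $r=0$. Hence $|DF|\le r\sup|D^2F|$, with the supremum over relative velocities of length at most $r$. We use this when $r\le1$. Since $|v|^2+|v_*|^2$ does not depend on $\sigma$, the function $F=f\otimes g+g\otimes f$ satisfies
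\[
|K_\theta F-F|\le C\|f\|_G\|g\|_G\,\theta^2r^2\,(1+|v|^2+|v_*|^2)^{-(3d+3)/2}.
\]
Since $\kappa_d\le d$, Assumption \ref{assum} gives $B(r,\cdot)\le(r^{-d}+r^d)B(1,\cdot)$. The product of these two bounds is integrable in $(\sigma',v,v_*)$. Both claims follow, the second by dominated convergence.
\end{proof}

\begin{prop}\label{prop:smooth}
Theorem \ref{thm2}(ii) holds.
\end{prop}
\begin{proof}
For $0<\varepsilon\le1$, put $f^\varepsilon=f+\varepsilon G$ and
\[
\psi^\varepsilon=-2\,\frac{\Delta f^\varepsilon}{f^\varepsilon}+\frac{|\nabla f^\varepsilon|^2}{(f^\varepsilon)^2}.
\]
Since $f\ge0$, Taylor's formula gives $|\nabla f(v)|^2\le Cf(v)\sup_{|\tilde v-v|\le1}(f+|\nabla^2f|)(\tilde v)$. It follows that $|\nabla f^\varepsilon|^2\le CGf^\varepsilon$ and
\begin{equation}\label{psi}
|\varepsilon\psi^\varepsilon|\le C\,\frac{\varepsilon G}{f^\varepsilon}\le C,
\end{equation}
uniformly in $\varepsilon$ and $t\in[0,T]$. Taking $\xi=\nabla\log f_t^\varepsilon$ in \eqref{dual}, we obtain
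\begin{equation}\label{tangent}
\int\psi_t^\varepsilon\,g\le\I(g)\quad\text{for all }0\le g\in L^1,\qquad\text{with equality for }g=f_t^\varepsilon.
\end{equation}

Fix $t$, and let $g_\tau$ solve the equation with kernel $B_\ell$ and initial datum $f^\varepsilon_t$. By \eqref{tangent} and Proposition \ref{prop:bounded}, we have $\int\psi_t^\varepsilon g_\tau\le\int\psi_t^\varepsilon g_0$. Differentiate at $\tau=0$ and let $\ell\to\infty$. Lemma \ref{lem:Q} gives
\[
\int\psi_t^\varepsilon\,Q(f_t^\varepsilon,f_t^\varepsilon)\le0.
\]

By \eqref{tangent} again, $\I(f^\varepsilon_{t'})-\I(f^\varepsilon_t)$ lies between $\int\psi^\varepsilon_t(f_{t'}-f_t)$ and $\int\psi^\varepsilon_{t'}(f_{t'}-f_t)$. The map $t\mapsto\psi^\varepsilon_t$ is continuous in $L^\infty$, and $t\mapsto f_t$ is $C^1$ in $L^1$. Therefore
\[
\frac d{dt}\I(f^\varepsilon)=\int\psi^\varepsilon Q(f,f)\le-\int\varepsilon\psi^\varepsilon\big(2Q(f,G)+\varepsilon Q(G,G)\big).
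\]
Where $f>0$, \eqref{psi} shows that $\varepsilon\psi^\varepsilon\to0$. Almost everywhere on $\{f=0\}$, both $\nabla f$ and $\nabla^2f$ vanish, so $\psi^\varepsilon$ does not depend on $\varepsilon$ and the same limit holds. By dominated convergence, the time integral of the right side tends to zero. Finally, $\I(f^\varepsilon)\to\I(f)$, by lower semicontinuity and the bound $\I(f^\varepsilon)\le\I(f)+\varepsilon\I(G)$.
\end{proof}

\section{Gamma $z$ forms on great circles}\label{sec:gamma}
In this section we prove Theorem \ref{thm1}. If $F$ is even, then so is $\Omega u$. By \eqref{split}, both sides of the inequality are unchanged when $\theta$ is replaced by $\pi-\theta$. Both vanish at $\theta=0$. We may thus assume
\[
0<\theta\le\frac\pi2,\qquad\text{and we write }s=\sin\theta.
\]

\begin{nota}\label{nota}
Let $g$ be a positive $\pi$-periodic $C^1$ function of $x\in\R$. A dot denotes $d/dx$, and $\la\cdot\ra$ denotes the mean over a period. Put $g_\pm(x)=g(x\pm\theta/2)$. Define $\pi$-periodic $C^1$ functions $\rho>0$ and $\alpha\in(-\pi/2,\pi/2)$ by
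\begin{equation}\label{polar}
\frac{g_++g_-}2=\rho\cos\frac\alpha2,\qquad w:=g_+-g_-=2\rho\sin\frac\alpha2.
\end{equation}
Then $g_\pm^2=\rho^2(1\pm\sin\alpha)$. We set
\[
J=\la\dot g^2\ra,\quad R=\la\dot\rho^2\ra,\quad P=\la\rho^2\dot\alpha^2\ra,\quad X=-\la\rho^2\dot\alpha\ra,\quad H=\la\rho^2\sin^2\alpha\ra.
\]
Differentiating \eqref{polar} gives $J=R+P/4$. For $n\ge1$, let
\[
T_n=4P+4ns^2J=(4+ns^2)P+4ns^2R.
\]
Finally, write $g=\sum_{j\in\mathbb Z}g_je^{2ijx}$, and likewise for other periodic functions. For $j\ne0$, put
\[
J_j=4j^2|g_j|^2,\qquad q_j=\frac{\sin j\theta}{j\sin\theta}.
\]
Then $|q_j|\le1$, $J=\sum_{j\neq0}J_j$, $w_0=0$, and $|w_j|^2=s^2q_j^2J_j$.
\end{nota}

The proof relies on four lemmas. The first reduces the problem to a circle.

\begin{lem}\label{lem:reduce}
Let $F$ be as in Theorem \ref{thm1}. To each orthonormal pair $(\sigma,e)$, associate the $\pi$-periodic function $g(x)=\sqrt{F(\cos x\,\sigma+\sin x\,e)}$. Then
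\[
\E\big[m\big(\Gamma_{2,\theta}(u)+\Gamma^z_{2,\theta}(u)\big)\big]\ge\E[T_{d-2}],\qquad \E[m\phi^2]=\E[H].
\]
\end{lem}

The other three hold for every $g$ as in Notation \ref{nota}.

\begin{lem}[Weak form of the $z$ term]\label{lem:area}
We have
\[
X=2s\sum_{j\ne0}J_j\,q_j\cos j\theta,\qquad X^2\le PR.
\]
\end{lem}

\begin{lem}\label{lem:small}
If $s^2\le3/5$, then
\[
H\le\frac13s^2R+\frac38s\sqrt{PR}+\frac15s^2P.
\]
\end{lem}

\begin{lem}\label{lem:large}
For every $\theta\in(0,\pi/2]$, we have $H\le s^2J$ and $3.88\,H\le P+R$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:reduce}, it suffices to prove $T_1\ge9H$, and $T_n\ge4(n+2)H$ for $n\ge2$.

\smallskip\noindent\textbf{Step 1: $n=1$.}
If $s^2\ge3/5$, Lemma \ref{lem:large} gives
\[
T_1\ge2.4\,(P+R)\ge2.4\cdot3.88\,H\ge9H.
\]
If $s^2\le3/5$, Lemma \ref{lem:small} gives
\[
T_1-9H\ge s^2R-\frac{27}8s\sqrt{PR}+\Big(4-\frac45s^2\Big)P.
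\]
The coefficient of $P$ exceeds $3$, and $(27/8)^2<12$. Hence the right side is nonnegative.

\smallskip\noindent\textbf{Step 2: $n=2$.}
If $s^2\ge13/25$, Lemma \ref{lem:large} gives
\[
T_2\ge4.16\,(P+R)\ge4.16\cdot3.88\,H\ge16H.
\]
If $s^2\le13/25$, then $4-\frac65s^2\ge3.376>\frac{27}8$, and Lemma \ref{lem:small} gives
\[
T_2-16H\ge\frac83s^2R-6s\sqrt{PR}+\Big(4-\frac65s^2\Big)P\ge\frac83\Big(s\sqrt R-\frac98\sqrt P\Big)^2.
\]

\smallskip\noindent\textbf{Step 3: $n>2$.}
By Step 2 and Lemma \ref{lem:large},
\[
T_n=T_2+4(n-2)s^2J\ge16H+4(n-2)H=4(n+2)H.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:reduce}}
The horizontal form can be written in two ways:
\[
\Gamma_{2,\theta}(u)=s^2|\beta|^2+|\beta'-\cos\theta\,\beta|^2=s^2|\beta'|^2+|\beta-\cos\theta\,\beta'|^2.
\]
Multiply the first expression by $F/2$ and the second by $F'/2$, and add. We obtain
\[
m\,\Gamma_{2,\theta}(u)\ge\frac{s^2}2\big(F|\beta|^2+F'|\beta'|^2\big).
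\]
The law of $(\sigma,e)$ is invariant under rotation of the pair within its own plane. In particular, the two terms on the right have the same mean. Given $\sigma$, the vector $e$ is uniform on the unit sphere of the $(d-1)$-dimensional tangent space. The conditional mean of $|\beta|^2$ is therefore $d-2$ times that of $p^2$. Since $Fp^2=4\dot g(0)^2$, averaging over rotations in the plane gives
\begin{equation}\label{horizontal}
\E[m\,\Gamma_{2,\theta}(u)]\ge(d-2)s^2\,\E[Fp^2]=4(d-2)s^2\,\E[J].
\end{equation}

Next, rotate the pair in its plane by the angle $x-\theta/2$. Then $F$ and $F'$ become $g_-(x)^2$ and $g_+(x)^2$. Consequently,
\[
m=\rho^2,\qquad\phi=\sin\alpha,\qquad p'-p=\frac d{dx}\log\frac{1+\sin\alpha}{1-\sin\alpha}=\frac{2\dot\alpha}{\cos\alpha}.
\]
Averaging in $x$ gives $\E[m\phi^2]=\E[H]$ and $\E[m\,\Gamma^z_{2,\theta}(u)]\ge4\,\E[P]$. Adding \eqref{horizontal} proves the lemma. \qed

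\subsection{Proof of Lemma \ref{lem:area}}
Let $\Sigma=(g_++g_-)/2$. By \eqref{polar}, we have $\rho^2\dot\alpha=\Sigma\dot w-w\dot\Sigma$. Thus $X$ is a multiple of the signed area enclosed by the curve $(\Sigma,w)$. Integration by parts gives $X=2\la w\dot\Sigma\ra$. The Fourier coefficients of $w$ and $\dot\Sigma$ are $2i\sin(j\theta)g_j$ and $2ij\cos(j\theta)g_j$. Hence
\[
X=8\sum_jj\sin j\theta\cos j\theta\,|g_j|^2,
\]
which is the first claim.

For $\lambda\in\R$, consider the closed curve $\zeta=\rho e^{i\lambda\alpha}$. It is $\pi$-periodic for every $\lambda$, because $\alpha$ is a real-valued periodic function. Since $|j|\le j^2$ for integers,
\[
2|\lambda X|=2\big|\la\operatorname{Im}(\bar\zeta\dot\zeta)\ra\big|\le\sum_j4|j|\,|\zeta_j|^2\le\sum_j4j^2|\zeta_j|^2=\la|\dot\zeta|^2\ra=R+\lambda^2P.
\]
As $\lambda$ is arbitrary, $X^2\le PR$. \qed

\subsection{Proof of Lemma \ref{lem:small}}
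The obvious bound $H\le\la w^2\ra$ loses too much at frequencies of order $1/\theta$. We instead use an exact formula for $H$ in terms of a truncation of $w$. Set
\[
\tilde w=w\Big(1-\Big|\sin\frac\alpha2\Big|\Big)=\rho\,\eta(\alpha),\qquad \eta(\alpha)=2\sin\frac\alpha2\,\Big(1-\Big|\sin\frac\alpha2\Big|\Big).
\]
The function $\eta$ is $C^1$. We have
\begin{equation}\label{exact}
2w\tilde w-\tilde w^2=w^2-(w-\tilde w)^2=w^2\cos^2\frac\alpha2=\rho^2\sin^2\alpha.
\end{equation}
Let $a=1-2|\sin(\alpha/2)|\in[-1,1]$. Then $2|\eta|=1-a^2$ and $\partial_\alpha\eta=a\cos(\alpha/2)$, so
\[
4\eta^2+(\partial_\alpha\eta)^2\le(1-a^2)^2+a^2\le1.
\]
Apply the Cauchy--Schwarz inequality to $\dot{\tilde w}=(2\eta)(\dot\rho/2)+(\partial_\alpha\eta)(\rho\dot\alpha)$. This gives
\begin{equation}\label{wtilde}
\la\dot{\tilde w}^2\ra\le\frac R4+P.
\end{equation}

We now add and subtract $\frac{s^2}8\la\dot{\tilde w}^2\ra$ in the mean of \eqref{exact}, and complete the square in each Fourier mode:
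\begin{align*}
H&=\frac{s^2}8\la\dot{\tilde w}^2\ra+\sum_j\Big(2\operatorname{Re}\big(\overline{w_j}\,\tilde w_j\big)-\Big(1+\frac{j^2s^2}2\Big)|\tilde w_j|^2\Big)\\
&\le\frac{s^2}8\la\dot{\tilde w}^2\ra+s^2\sum_{j\ne0}\frac{q_j^2}{1+j^2s^2/2}\,J_j.
\end{align*}
By Lemma \ref{lem:trig}, the last fraction is at most $\frac3{10}+\frac34q_j\cos j\theta$. Using \eqref{wtilde}, Lemma \ref{lem:area} and $J=R+P/4$, we conclude that
\begin{align*}
H&\le\frac{s^2}8\Big(\frac R4+P\Big)+\frac3{10}s^2J+\frac38sX\\
&\le\Big(\frac1{32}+\frac3{10}\Big)s^2R+\Big(\frac18+\frac3{40}\Big)s^2P+\frac38s\sqrt{PR}.
\end{align*}
The first bracket is less than $1/3$, and the second equals $1/5$. \qed

\subsection{Proof of Lemma \ref{lem:large}}
Let $\chi=\rho\sin\alpha=w\cos(\alpha/2)$, so that $H=\la\chi^2\ra$. The first claim follows from
\[
H\le\la w^2\ra=s^2\sum_{j\neq0}q_j^2J_j\le s^2J.
\]
For the second, note that $1\le1/\cos(\alpha/2)\le\sqrt2$. Hence
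\[
\Big|\chi-\frac{2}{1+\sqrt2}\,w\Big|\le(3-2\sqrt2)\,|\chi|.
\]
Since $\la w\ra=0$, this gives $\la\chi\ra^2\le(3-2\sqrt2)^2H\le0.03\,H$. Also, $\dot\chi^2\le\dot\rho^2+\rho^2\dot\alpha^2$. Wirtinger's inequality for period $\pi$ now yields
\[
P+R\ge\la\dot\chi^2\ra\ge4\big(H-\la\chi\ra^2\big)\ge3.88\,H,
\]
as claimed. \qed

\section{Further discussions on related estimates}\label{sec:further}
We record two more consequences, and comment on the size of the constant.

The first concerns singular kernels and data that need not be smooth. Let $d=3$. A weakly continuous family of probability densities is a \emph{weak solution} if, for all $\varphi\in C_c^2(\R^3)$ and $\Psi(v,v_*)=\varphi(v)+\varphi(v_*)$,
\begin{equation}\label{weak}
\int\varphi f_t=\int\varphi f_0+\frac12\int_0^t\iint f_\tau(v)f_\tau(v_*)\,\cQ\Psi\,dv\,dv_*\,d\tau.
\end{equation}

\begin{prop}\label{prop:weak}
Let $d=3$ and let Assumption \ref{assum} hold. Suppose that $\int B(r,\cos\theta)\theta^2d\sigma'\to0$ as $r\to\infty$. Let $f_0$ be a probability density with finite energy and Fisher information. Then there is a global weak solution with $\I(f_t)\le\I(f_0)$ for all $t\ge0$.
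\end{prop}
\begin{proof}
Let $f^\ell$ solve the equation with the bounded kernel $B_\ell$. These solutions conserve mass and energy. By Theorem \ref{thm2}(i), they satisfy $\I(f^\ell_t)\le\I(f_0)$. They are therefore bounded in $L^3$. By Rellich's theorem for $\sqrt{f_t^\ell}$ and the energy bound, they lie in a compact subset of $L^1$.

By \eqref{taylor} and the symmetry of $\Psi$,
\[
|\cQ_\ell\Psi|\le M(r):=C_\varphi\,r^2\int B(r,\cos\theta)\,\theta^2d\sigma',
\]
and $\cQ_\ell\Psi\to\cQ\Psi$ pointwise. The function $M$ is locally bounded on $(0,\infty)$. It is $O(1/r)$ at zero and $o(r^2)$ at infinity. By the $L^3$ bound and H\"older's inequality, the region $r<\delta$ contributes $O(\delta)$ to the double integral in \eqref{weak}. By the energy bound, the region $r>1/\delta$ contributes $o(1)$ as $\delta\to0$. Both estimates are uniform in $\ell$ and $\tau$.

It follows that $t\mapsto\int\varphi f^\ell_t$ is Lipschitz, uniformly in $\ell$. Along a subsequence, $f_t^\ell$ thus converges in $L^1$ for every $t$. The same estimates allow us to pass to the limit in \eqref{weak}. The Fisher information bound follows by lower semicontinuity.
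\end{proof}

The second consequence concerns Kac's particle system. The use of the two-particle inequality for this purpose is known; see \cite{FM} for moderately soft potentials. Let $\cQ_{ij}$ denote $\cQ$ acting on $(v_i,v_j)$.

\begin{prop}
Let $B$ satisfy Assumption \ref{assum} and have bounded rate. Let $F_0$ be a permutation invariant probability density on $\R^{dN}$, $N\ge2$. Then $\I(F_t)$ is nonincreasing along
\[
\partial_tF=\frac1N\sum_{i<j}\cQ_{ij}F.
\]
\end{prop}
\begin{proof}
The proof of Proposition \ref{prop:two} allows extra variables, which are treated like $y$. Hence $\I(e^{\delta\cQ_{ij}}F)\le\I(F)$ for permutation invariant $F$. The average $\mathcal T_\delta$ of the operators $e^{\delta\cQ_{ij}}$ over all pairs preserves permutation invariance. By convexity, it does not increase $\I$ on such densities. For $\delta=(N-1)t/(2k)$, we have $\mathcal T_\delta^kF_0\to F_t$ in $L^1$ as $k\to\infty$. We conclude as in Proposition \ref{prop:bounded}.
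\end{proof}

\begin{rem}
We do not claim that $\kappa_d$ is optimal. Take $F=1+\varepsilon Y$, where $Y$ is a spherical harmonic of degree two, and let $0<\theta<\pi$. The components of $\Omega Y$ are again harmonics of degree two, and $\E|\Omega Y|^2=2d\,\E Y^2$. As $\varepsilon\to0$, the ratio of the two means in Theorem \ref{thm1} therefore tends to $8d$. So the best constant lies in $[9,24]$ for $d=3$, and in $[4d,8d]$ for $d\ge4$. The restriction $d\ge3$ is necessary, since no positive constant works for all angular kernels in dimension two \cite{ISV,Villani25}.
\end{rem}

\appendix
\section{Appendix: A trigonometric estimate}

\begin{lem}\label{lem:trig}
Let $0<\theta\le\pi/2$ and $s=\sin\theta$, with $s^2\le3/5$. For every integer $j\ne0$,
\[
\Xi_j:=\frac{q_j^2}{1+j^2s^2/2}-\frac34\,q_j\cos j\theta\ \le\ \frac3{10},\qquad\text{where }q_j=\frac{\sin j\theta}{js}.
\]
\end{lem}
\begin{proof}
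Since $\Xi_{-j}=\Xi_j$, we take $j\ge1$.

\smallskip\noindent\textbf{Step 1: $j=1$.}
With $c=\cos\theta\in[\sqrt{2/5},1]$, we have
\[
\Xi_1=\frac2{3-c^2}-\frac34c.
\]
This function is convex in $c$. It equals $1/4$ at $c=1$. At $c=\sqrt{2/5}>0.63$, it is less than $0.77-0.4725<0.3$.

\smallskip\noindent\textbf{Step 2: reduction to one variable for $j\ge2$.}
Let $\omega\in[0,\pi)$ be the residue of $j\theta$ modulo $\pi$, and put $L=js$. We claim that $L\ge2\sin(\omega/2)$. If $j\theta<\pi$, concavity of the sine gives $\sin\theta\ge\frac2j\sin(j\theta/2)$. If $j\theta\ge\pi$, then $L\ge2j\theta/\pi\ge2$. This proves the claim. Now
\[
\Xi_j=\frac1L\Big[\frac{\sin^2\omega}{L(1+L^2/2)}-\frac34\sin\omega\cos\omega\Big].
\]
We may assume that the bracket is positive, and hence that $\omega>0$. Both factors increase when $L$ decreases. Replacing $L$ by $2\sin(\omega/2)$ and writing $c=\cos(\omega/2)\in[0,1]$, we obtain
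\[
\Xi_j\le\frac{c^2}{3-2c^2}+\frac34\,c\,(1-2c^2).
\]

\smallskip\noindent\textbf{Step 3: a polynomial inequality.}
After multiplication by $20(3-2c^2)$, it remains to show that
\[
\mathcal P(c)=18-45c-32c^2+120c^3-60c^5\ge0\qquad\text{on }[0,1].
\]
Put $\tau=2c\in[0,2]$ and $a=\tau-1$. Expanding, one checks that
\[
8\mathcal P(c)=5-23a+k(\tau)\,a^2,\qquad k(\tau)=116+75\tau-30\tau^2-15\tau^3.
\]
The function $k$ is concave on $[0,2]$, with $k(0)=116$ and $k(2)=26$. Thus $k(\tau)\ge116-45\tau$. If $\tau\le3/2$, then $k\ge48$, and $5-23a+48a^2>0$ because $23^2<4\cdot5\cdot48$. If $\tau\ge3/2$, then $a\ge1/2$ and
\[
8\mathcal P(c)\ge5-23a+26a^2=(2a-1)(13a-5)\ge0.\qedhere
\]
\end{proof}

\end{document}
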